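\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf X}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A criterion for the uniform stability\\[0.2cm]
of higher-order inverse spectral problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We determine which spectra allow a stable reconstruction of a differential operator of order $n\ge3$. Any $N$ of the coefficients may be unknown, and any finite family of separated boundary conditions may be used. To the family we assign an explicit matrix with $2N$ columns. If its rank is $2N$, then on every ball the coefficients depend Lipschitz continuously on the spectra, supplemented by finitely many further eigenvalues. If the rank is smaller, such an estimate fails near every operator. We assume no analyticity, smallness or self-adjointness, and the eigenvalues may be multiple or common to several problems. It follows that $2N$ is the optimal number of spectra. For generic coefficients, the number of further eigenvalues needed for uniqueness does not depend on the ball. In particular, two spectra and one more eigenvalue determine a generic potential of a two-term operator of any even order.

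\vspace{0.5cm}

\section{Introduction}\label{sec:intr}

This paper deals with the equation
\begin{equation}\label{eqv}
y^{(n)}+\sum_{\nu=0}^{n-2}\ell_\nu[\tau_\nu]\,y=\la y,\quad x\in(0,1),
\end{equation}
where $n\ge3$, the coefficients $\tau_\nu\in W_2^\nu[0,1]$ are complex-valued, and
$$
\ell_{2j}[g]\,y=(g y^{(j)})^{(j)},\qquad
\ell_{2j+1}[g]\,y=(g y^{(j)})^{(j+1)}+(g y^{(j+1)})^{(j)}.
$$
Separated boundary conditions for \eqref{eqv} can be normalized as
\begin{equation}\label{bc}
y^{(a)}(0)+\sum_{j<a}u_{aj}y^{(j)}(0)=0,\ \ a\in A,\qquad
y^{(b)}(1)+\sum_{j<b}v_{bj}y^{(j)}(1)=0,\ \ b\in B.
\end{equation}
Here $u_{aj},v_{bj}$ are given constants and $A,B\subset\{0,\dots,n-1\}$, with $|A|=k$, $|B|=n-k$, $1\le k\le n-1$. Suppose that $N$ of the coefficients $\tau_\nu$ are unknown. We ask two questions:

\smallskip
(i) which families of problems \eqref{eqv}, \eqref{bc} have spectra that determine these coefficients stably;

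\smallskip
(ii) what remains of Borg's two-spectra theorem \cite{Borg} when the coefficients are neither small nor analytic.
\smallskip

For $n=2$, uniform stability on bounded sets was established by Savchuk and Shkalikov \cite{SS}. For $n>2$, the theory has developed along two lines.

The first line concerns the case $N=n-1$. It was begun by Leibenzon \cite{Leib} and developed by Yurko \cite{Yur02} through the method of spectral mappings. Bondarenko \cite{Bond26} recently proved uniform stability for a particular family of $2n-2$ spectra. Her theorem assumes that the expression is self-adjoint and that the eigenvalues are uniformly separated, and it places a logarithmic weight on half of the data.

The second line concerns $N<n-1$. Here the results of Sakhnovich \cite{Sakh} require analytic coefficients, and Yurko's method of standard models \cite[Section~4]{Yur00} requires piecewise analytic ones. Without analyticity, uniqueness has been obtained for small or nearly constant coefficients by Khachatryan \cite{Khach}, Schueller \cite{Schu}, Guan, Yang and Bondarenko \cite{GYB}, and Guan, Wu, Yang and Bondarenko \cite{GWYB}; see also \cite{Yur88,Pol}. The papers \cite{GYB,GWYB} state as open the recovery of a general $L_2$ coefficient from the two spectra used by Yurko.

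We treat all $N$ and all families at once. Theorems~\ref{thm:uni} and~\ref{thm:nec} answer question (i) by an explicit rank condition, up to finitely many supplementary eigenvalues. Theorem~\ref{thm:gen} answers question (ii) for generic coefficients. What these theorems leave open is listed in Remark~\ref{rem:lim}.

The method of spectral mappings cannot keep some of the coefficients fixed, so we work directly with the characteristic functions. At high frequency, each spectrum measures the Fourier coefficients of one linear combination of the functions $\tau_\nu^{(\nu)}(x)$ and $\tau_\nu^{(\nu)}(1-x)$. This produces the rank condition. For $n>2$ there are also boundary layer terms of the same order. They form an integral operator with fixed singularities at the endpoints, which need not be compact, and we treat it by the Mellin transform as in \cite{Dud}. The remaining finite-dimensional obstruction is removed by a compactness argument. The linearization by products of solutions goes back to Borg. Compactness arguments of a related kind appear in \cite{SS,Bond26} and, for finitely many measurements, in \cite{AS}. Lemma~\ref{lem:samp} is close to Buterin's stability theorem for sine-type functions \cite{But}.

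Section~\ref{sec:main} contains the statements. Section~\ref{sec:char} gives the expansion of the characteristic functions, and Section~\ref{sec:lin} studies its leading term. The three theorems are proved in Sections~\ref{sec:stab}--\ref{sec:gen}. Section~\ref{sec:ex} treats particular families and the orders $n=3,4$. Appendix~\ref{app} recalls the Birkhoff asymptotics.

We use the following notation.
\begin{itemize}
\item $\mathbf W$ and $\mathbf W^1$ are the spaces of vectors $\tau=\{\tau_\nu\}_{\nu=0}^{n-2}$ with $\tau_\nu\in W_2^\nu[0,1]$ and $\tau_\nu\in W_1^\nu[0,1]$, respectively. The norm in $\mathbf W^1$ is $|\tau|_1$. A tilde marks objects that correspond to a second vector $\tilde\tau$.
\item The left-hand side of \eqref{eqv} equals $y^{(n)}+\sum_{s=0}^{n-2}p_s[\tau]y^{(s)}$. Here $p_s[\tau]$ is a linear combination of $\tau_\nu^{(\nu-s)}$, $\nu\ge s$, in which $\tau_s$ has a nonzero coefficient.
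\item $Y'=\mathcal AY$ is the system for $Y=(y,\dots,y^{(n-1)})^T$. Its fundamental matrix with $\mathcal C(0,\la)=I$ is $\mathcal C(x,\la)$; rows and columns are numbered from $0$. We have $\tilde{\mathcal A}-\mathcal A=\mathcal W[\tilde\tau-\tau]$, where the only nonzero row of $\mathcal W[w]$ is the last one, $-(p_0[w],\dots,p_{n-2}[w],0)$.
\item $\bar\nu\in\{0,1\}$ is the parity of the integer $\nu$, and $\Sigma A$ is the sum of the elements of $A$.
\item $L_{2,\theta}$ is the space $L_2$ on $(0,1)$ with the measure $(x(1-x))^{2\theta}dx$, $0\le\theta<1/2$.
\end{itemize}

\section{Main results}\label{sec:main}

Fix a set $\mathcal N\subset\{0,\dots,n-2\}$ of $N\ge1$ indices and a vector $\tau^0\in\mathbf W$. Let $\X\subset\mathbf W$ and $\X^1\subset\mathbf W^1$ consist of the vectors $w$ with $w_\nu=0$ for $\nu\notin\mathcal N$. Put
$$
\|w\|_\theta^2=\sum_{\nu\in\mathcal N}\sum_{j=0}^\nu\|w_\nu^{(j)}\|^2_{L_{2,\theta}},\qquad
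B_Q=\{\tau\in\tau^0+\X\colon\|\tau-\tau^0\|_0\le Q\}.
$$
The completion $\X_\theta$ of $\X$ in the norm $\|\cdot\|_\theta$ is continuously embedded in $\X^1$. Fix also a finite family $\mathfrak F$ of problems \eqref{eqv}, \eqref{bc}.

\begin{ip}
Given the spectra of the problems in $\mathfrak F$, counted with multiplicities, find $\tau\in\tau^0+\X$.
\end{ip}

\begin{defin}\label{def:R}
For a problem \eqref{eqv}, \eqref{bc}, put $c_k=\cot(\pi k/n)$ and
$$
\mathbf a(k)=\bigl(c_k^{\,\bar\nu}(1+c_k^2)^{\lfloor\nu/2\rfloor}\bigr)_{\nu\in\mathcal N},\qquad
\eps=(-1)^{n-1}\exp\Bigl(\frac{2\pi i}{n}(\Sigma B-\Sigma A-k)\Bigr),
$$
where $0^0=1$. Assign to this problem the row $r=(\mathbf a(k),\eps\,\mathbf a(k))\in\mathbb C^{2N}$. Let $R$ be the matrix formed by the rows of all the problems in $\mathfrak F$.
\end{defin}

The distance between the spectra of $\tau$ and $\tilde\tau$ is
$$
Z=\sum_{\mathfrak F}\inf\Bigl(\sum_l|\la_l-\tilde\la_l|^2\Bigr)^{1/2}\in[0,\infty],
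$$
where the infimum is taken over all numberings of the eigenvalues. As in \cite{Bond26}, $Z$ can be finite only if the principal terms of the eigenvalue asymptotics coincide.

The supplementary eigenvalues are taken from the $n^2$ problems
\begin{equation}\label{aux}
y^{(j)}(0)=0\ \ (j\ne a),\qquad y^{(b)}(1)=0,\qquad a,b=\overline{0,n-1}.
\end{equation}
Their characteristic functions are the entries $\mathcal C_{ba}(1,\la)$. Order their eigenvalues by modulus, and then by argument. Let $Z_K$ be the sum over these problems of $\sum_{l\le K}|\la_l-\tilde\la_{\pi(l)}|$, minimized over the permutations $\pi$ of $\{1,\dots,K\}$.

\begin{thm}\label{thm:uni}
Let $\rank R=2N$. For every $Q>0$ and $\theta\in(0,1/2)$ there exist $K$ and $C$ such that
\begin{equation}\label{est}
\|\tau-\tilde\tau\|_\theta\le C(Z+Z_K)\quad\text{for all }\tau,\tilde\tau\in B_Q.
\end{equation}
\end{thm}

Since $\theta$ can be arbitrarily small, \eqref{est} controls $\tau_\nu-\tilde\tau_\nu$ in $W_r^\nu[0,1]$ for every $r<2$, and in $W_2^\nu$ on every interior segment.

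\begin{thm}\label{thm:nec}
Let $\rank R<2N$, $\tau^*\in\tau^0+\X$, $K\ge1$ and $\epsilon>0$. Then there are arbitrarily small real-valued vectors $w\in\X\setminus\{0\}$ such that the pair $\tau=\tau^*-w$, $\tilde\tau=\tau^*+w$ satisfies
$$
Z_K=0,\qquad Z\le\epsilon\,|\tau-\tilde\tau|_1 .
$$
Thus \eqref{est} fails in every neighborhood of $\tau^*$, for all $K$, $C$ and $\theta$.
\end{thm}

Let $\mathcal L_k$ and $\mathcal M_k$ be the problems used in \cite{Yur02,Bond26}. They have $u_{aj}=v_{bj}=0$ and $B=\{0,\dots,n-k-1\}$, with $A=\{0,\dots,k-1\}$ and $A=\{0,\dots,k-2,k\}$, respectively.

\begin{cor}\label{cor:count}
\begin{enumerate}
\item For every $\mathcal N$, one can choose $N$ values of $k$ so that \eqref{est} holds for the $2N$ problems $\mathcal L_k,\mathcal M_k$. It holds for no family of fewer than $2N$ problems.
\item If $N=1$, then \eqref{est} holds for Yurko's pair of problems $y(0)=\dots=y^{(n-2)}(0)=y^{(j)}(1)=0$, $j=0,1$.
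\item If $N\ge2$ and all the problems in $\mathfrak F$ have the same $k$, then \eqref{est} fails. This applies to every family of self-adjoint separated problems.
\end{enumerate}
\end{cor}

For $N=n-1$, the first assertion gives a counterpart of the theorem of \cite{Bond26} on $2n-2$ spectra. It needs no self-adjointness, separation or logarithmic weight. In exchange, it contains the term $Z_K$ and the exponent $\theta>0$.

The number $K$ depends on $Q$. For generic coefficients, a fixed number of eigenvalues gives global uniqueness. For $\alpha,\beta\in\mathbb R^n\setminus\{0\}$, let $\mathcal L(\alpha,\beta)$ be the separated problem
$$
Y(0)\in\mathbb C\alpha,\qquad\beta^TY(1)=0 .
$$
Let $\mathbf Y\subset\X$ be a closed real subspace with $\mathbf Y+i\mathbf Y=\X$. For example, $\mathbf Y$ may be $\X$ itself, or the set of real-valued vectors, or the set of vectors with real $i^{n+\nu}w_\nu$.

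\begin{thm}\label{thm:gen}
Let $\rank R=2N$. There exist an integer $\kappa\ge0$ and a residual subset of $\tau^0+\mathbf Y$ such that every $\tau$ in this subset has the following property. For almost every choice of $\kappa+1$ problems $\mathcal L(\alpha,\beta)$, the spectra of $\mathfrak F$ together with any one eigenvalue of each of these problems determine $\tau$ in the whole space $\tau^0+\X$.

One can take $\kappa=0$ if the differential at $\tau^0$ of the map from $\tau$ to the characteristic functions of $\mathfrak F$ is injective on $\X^1$.
\end{thm}

\begin{cor}\label{cor:borg}
Consider the equation $y^{(2p)}+q(x)y=\la y$, $p\ge2$, with the two sets of boundary conditions
\begin{equation}\label{DN}
y^{(2j)}(0)=y^{(2j)}(1)=0\quad\text{and}\quad y^{(2j)}(0)=y^{(2j+1)}(1)=0,\qquad j=\overline{0,p-1}.
\end{equation}
A generic real (or complex) potential $q\in L_2[0,1]$ is determined among all complex potentials of $L_2[0,1]$ by these two spectra and any one eigenvalue of $\mathcal L(\alpha,\beta)$, for almost every $(\alpha,\beta)$.
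\end{cor}

In \cite{GWYB}, uniqueness from the spectra \eqref{DN} was proved when both potentials are small.

\begin{remark}\label{rem:lim}
The constants $K$ and $C$ come from compactness and are not explicit. The value $\theta=0$ is allowed in \eqref{est} if the determinant of the matrix function \eqref{sigma} has no zeros on the line $\mathrm{Re}\,s=1/2$; we do not classify the families with this property. Theorem~\ref{thm:nec} excludes Lipschitz stability, but not uniqueness. The question of \cite{GYB,GWYB} is answered here only up to finitely many eigenvalues. We do not know whether these can be replaced, for all coefficients at once, by the spectrum of one fixed problem.
\end{remark}

\section{Characteristic functions}\label{sec:char}

Fix one problem \eqref{eqv}, \eqref{bc}. In this section $\tau,\tilde\tau\in\tau^0+\X^1$, and all estimates are uniform on bounded subsets of this space. Put $m=n-k$, let $A'$ be the complement of $A$ in $\{0,\dots,n-1\}$, and write
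$$
\la=(-1)^m\rho^n,\qquad\xi=2\rho\sin\frac{\pi k}{n},\qquad\om_\pm=e^{\pm i\pi m/n}.
$$
Then $\rho(\om_+-\om_-)=i\xi$. The letter $S$ denotes a set of $m$ roots of $\om^n=(-1)^m$, and $\om_S$ is their sum. Exactly $m-1$ roots have a larger real part than $\om_\pm$. Let $S_\pm$ consist of these roots followed by $\om_\pm$. These two sets, and no others, maximize $\mathrm{Re}\,\om_S$. We call them \textit{dominant}.

For $c\in A'$, let $y_c$ be the solution that satisfies the conditions \eqref{bc} at $x=0$ and has $y_c^{(j)}(0)=\delta_{jc}$ for $j\in A'$. Then $y_c^{(j)}(0)=0$ for all $j<c$. The characteristic function $\Delta(\la)$ is the determinant of the boundary forms at $x=1$ applied to the solutions $y_c$. It is entire of order at most $1/n$. Lemma~\ref{lem:birk} and the Cauchy--Binet formula give
\begin{equation}\label{Del}
\Delta(\la)=\rho^{\Sigma B-\Sigma A'}\sum_S\alpha_S(\rho)\beta_S(\rho)e^{\rho\om_S}.
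\end{equation}
Each of $\alpha_S(\rho),\beta_S(\rho)$ is a polynomial in $1/\rho$ plus $O(\rho^{1-n})$. The constant terms are
$$
\alpha_S=n^{-m}\det[\om^{-c}]_{\om\in S,\,c\in A'},\qquad\beta_S=\det[\om^b]_{b\in B,\,\om\in S}.
$$
For $S=S_\pm$ we write $\alpha_\pm,\beta_\pm$. These are nonzero multiples of Vandermonde determinants with distinct nodes, because $S_\pm$ are geometric progressions with ratio $e^{2\pi i/n}$. Since $S_+=e^{2\pi i/n}S_-$ up to a cyclic permutation,
\begin{equation}\label{ratio}
\frac{\beta_+}{\beta_-}=(-1)^{m-1}e^{2\pi i\Sigma B/n},\qquad
\frac{\alpha_-}{\alpha_+}=(-1)^{m-1}e^{2\pi i\Sigma A'/n}.
\end{equation}
Let $d(\xi)$ be the quotient of $\Delta(\la)$ by $\alpha_-\beta_-\rho^{\Sigma B-\Sigma A'}e^{\rho\om_{S_-}}$.

\begin{lem}\label{lem:zeros}
There is an $n$th root of unity $\eta$ such that
\begin{equation}\label{d}
d(\xi)=1+\eta e^{i\xi}+O\bigl(|\xi|^{-1}(1+|e^{i\xi}|)\bigr),\qquad|\arg\xi|\le\pi/n.
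\end{equation}
Apart from a bounded number of eigenvalues in a fixed disk, the eigenvalues are simple and correspond to the points
$$
\xi_l=2\pi l+\gamma+O(1/l),\qquad l\ge l_0,
$$
where $\gamma\in\frac\pi n\mathbb Z$ is fixed. The spectrum determines $\Delta$.
\end{lem}

\begin{proof}
In the sector, the non-dominant terms of \eqref{Del} are exponentially smaller than the larger dominant term. This gives \eqref{d}, with $\eta=\alpha_+\beta_+/(\alpha_-\beta_-)$. The sector covers the $\la$-plane, so Rouch\'e's theorem locates the large zeros. The number of the remaining zeros is constant by continuity in $\tau$. Finally, $\tilde\Delta/\Delta\to1$ along the ray $\arg\xi=\pi/n$, so the last assertion follows from Hadamard's theorem.
\end{proof}

For $w\in\X^1$, put $u_\nu=w_\nu^{(\nu)}$ and $\gamma_\nu=(-2)^{\bar\nu}(i/2)^\nu$. Form the column
\begin{equation}\label{U}
U(x)=\bigl(\{\gamma_\nu u_\nu(x)\}_{\nu\in\mathcal N},\ \{\overline{\gamma_\nu}\,u_\nu(1-x)\}_{\nu\in\mathcal N}\bigr)^T\in\mathbb C^{2N}.
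\end{equation}
The next lemma is the source of the rank condition.

\begin{lem}\label{lem:exp}
There is a constant $c_0\ne0$ such that the function $f(\xi;\tau)=c_0\rho^{n-1}d(\xi)$ satisfies
\begin{equation}\label{exp}
f(\xi;\tilde\tau)-f(\xi;\tau)=P(\xi;\tilde\tau)-P(\xi;\tau)+\mathcal Fw(\xi)+O\bigl(|w|_1/|\xi|\bigr),\qquad w=\tilde\tau-\tau,
\end{equation}
for $|\mathrm{Im}\,\xi|\le2$ and large $\mathrm{Re}\,\xi>0$. Here $P=P_1(\xi)+P_2(\xi)e^{i\xi}$, where $P_1,P_2$ are polynomials of degree at most $n-2$ whose coefficients are continuous polynomial functions of $\tau$. Furthermore,
\begin{equation}\label{F}
\mathcal Fw(\xi)=\int_0^1\Bigl(r\,e^{i\xi x}+\sum_j(r_j+r_j'e^{i\xi})e^{-z_j\xi x}\Bigr)U(x)\,dx.
\end{equation}
In this formula $r$ is the row of Definition~\ref{def:R}, the sum is finite, $\mathrm{Re}\,z_j>0$, and the numbers $z_j$ and rows $r_j,r_j'$ do not depend on $\tau,\tilde\tau$.
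\end{lem}

\begin{proof}
Differentiate $\Delta$ along the segment $\tau+tw$. By variation of constants and Lemma~\ref{lem:birk},
\begin{equation}\label{dot}
\rho^{\Sigma A'-\Sigma B}\,\frac{d\Delta}{dt}=\sum_{S,S'}\alpha_S(\rho)\beta_{S'}(\rho)\int_0^1e^{\rho\om_Sx+\rho\om_{S'}(1-x)}H_{S'S}(x,\rho)\,dx.
\end{equation}
Here $[H_{S'S}]$ is the action, as a derivation on the $m$th exterior power, of the matrix
$$
H=G^{-1}\Bigl(\sum_s\rho^{s+1-n}p_s[w]E_s\Bigr)G.
$$
Thus $H_{SS}=\sum_{\om\in S}H_{\om\om}$. If $S'$ is obtained from $S$ by replacing $\om$ with $\om'$, then $H_{S'S}=\pm H_{\om'\om}$, with the plus sign for the pair $S_\pm$. All other entries vanish. By \eqref{G},
\begin{equation}\label{H}
\rho^{n-1}H=\sum_{s=0}^{n-2}p_s[w]\Bigl(\rho^sE_s+\sum_{a=1}^s\rho^{s-a}F_{s,a}(x)\Bigr)+O(|w|_1/|\rho|)\quad\text{in }L_1,
\end{equation}
where $F_{s,a}\in W_1^{n-a}$.

Multiply \eqref{dot} by $\rho^{n-1}e^{-\rho\om_{S_-}}$. All the exponentials are then bounded in the strip. We collect separately the terms of the form
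\begin{equation}\label{form}
P_1(\xi)+P_2(\xi)e^{i\xi}+O(|w|_1/|\xi|),\qquad\deg P_1,\deg P_2\le n-2.
\end{equation}
This form is preserved under multiplication by $\alpha_S(\rho)\beta_{S'}(\rho)$. Pairs $(S,S')$ without a dominant set give exponentially small terms. The pairs $S=S'=S_\pm$ give terms \eqref{form}.

Let $S\ne S'$. For $a\ge1$, the function $p_s[w]F_{s,a}$ belongs to $W_1^{s-a+1}$. Integrating by parts $s-a+1$ times turns its contribution into \eqref{form}. By \eqref{E}, the terms with $E_s$ sum to $-\frac1n(\om')^{1-n}$ times the left-hand side of
$$
\sum_\nu\int_0^1\ell_\nu[w_\nu](e^{\rho\om x})\,e^{-\rho\om'x}dx
=\sum_\nu\pi_\nu(\om,\om')\int_0^1u_\nu(x)e^{\rho(\om-\om')x}dx+\text{boundary terms},
$$
up to the factor $\pm e^{\rho(\om_{S'}-\om_{S_-})}$. This identity follows by integration by parts, with
$$
\pi_\nu(\om,\om')=(\om\om')^{\lfloor\nu/2\rfloor}(\om+\om')^{\bar\nu}(\om'-\om)^{-\nu}.
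$$
The boundary terms again give \eqref{form}. In front of the remaining integrals, $\alpha_S(\rho)\beta_{S'}(\rho)$ may be replaced by $\alpha_S\beta_{S'}$.

If exactly one of $S,S'$ is dominant, we obtain a term of the sum over $j$ in \eqref{F}. For the two dominant pairs, note that $\pi_\nu(\om_+,\om_-)=\gamma_\nu a_\nu(k)$ and $\pi_\nu(\om_-,\om_+)=\overline{\gamma_\nu}\,a_\nu(k)$, where $a_\nu(k)$ are the entries of $\mathbf a(k)$. Hence these pairs contribute
$$
-\frac1n\sum_\nu a_\nu(k)\int_0^1\Bigl(\alpha_+\beta_-\om_-^{1-n}\gamma_\nu u_\nu(x)+\alpha_-\beta_+\om_+^{1-n}\overline{\gamma_\nu}\,u_\nu(1-x)\Bigr)e^{i\xi x}dx.
$$
By \eqref{ratio} and $\Sigma A'=n(n-1)/2-\Sigma A$,
$$
\frac{\alpha_-\beta_+\om_+^{1-n}}{\alpha_+\beta_-\om_-^{1-n}}=\exp\Bigl(\frac{2\pi i}n(\Sigma B+\Sigma A'+m)\Bigr)=\eps .
$$
This identifies $r$ and $c_0$.

It remains to integrate over $t\in[0,1]$. The coefficients of the resulting polynomials are continuous polynomial functions of $(\tau,\tilde\tau)$, by their construction. The polynomials are uniquely determined by the expansion, because $\mathcal Fw(\xi)\to0$ in the strip. Therefore they have the form $P(\xi;\tilde\tau)-P(\xi;\tau)$, where $P(\xi;\tau)$ corresponds to the pair $(\tau^0,\tau)$.
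\end{proof}

\begin{lem}\label{lem:samp}
Suppose that $\zeta^2:=\sum_j|\tilde\la_j-\la_j|^2\le4$ for some numbering. Then, for a sufficiently large $l_0$,
$$
\sum_{l\ge l_0}|f(2\pi l;\tilde\tau)-f(2\pi l;\tau)|^2\le C\zeta^2 .
$$
\end{lem}

\begin{proof}
Put $\delta_j=\tilde\la_j-\la_j$. By Hadamard's theorem and the limit $\tilde\Delta/\Delta\to1$ used in Lemma~\ref{lem:zeros},
$$
\frac{\tilde\Delta(\la)}{\Delta(\la)}=\prod_j\Bigl(1+\frac{\delta_j}{\la_j-\la}\Bigr).
$$
Take $\xi=2\pi l+z$ with $|z|=1$. Since $\gamma$ is a rational multiple of $\pi$, these points stay away from the zeros of $d$ for $l\ge l_0$. We have
$$
\frac{n\xi^{n-1}}{\xi_j^n-\xi^n}=\sum_{\om^n=1}\frac1{\om\xi_j-\xi}
=\frac1{2\pi(j-l)+\gamma-z}+O\Bigl(\frac1{1+|j-l|^2}+\frac1{j+l}\Bigr).
$$
For the boundedly many small eigenvalues, the left-hand side is $O(1/l)$. The discrete Hilbert transform and Hilbert's matrix are bounded in $l_2$. Hence the sequence $\rho^{n-1}\sum_j\delta_j/(\la_j-\la)$, indexed by $l$, has $l_2$-norm at most $C\zeta$, uniformly in $z$.

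Also, $\sum_j|\delta_j/(\la_j-\la)|\le C\zeta l^{1-n}$ by the Cauchy--Schwarz inequality. So the nonlinear terms of the product are $O(\zeta^2l^{2-2n})$. Since $d$ is bounded in the strip, the required estimate holds at the points $2\pi l+z$. Averaging over $|z|=1$ completes the proof.
\end{proof}

\section{The leading linear term}\label{sec:lin}

Let $\mathbf F_lw$ be the column of the values $\mathcal Fw(2\pi l)$ for all the problems in $\mathfrak F$, and let $\mathbf Fw=\{\mathbf F_lw\}_{l\ge1}$. By Bessel's and Hilbert's inequalities, $\mathbf F$ is bounded from $\X$ to $l_2$.

Suppose that $\rank R=2N$, and let $R^+$ be a left inverse of $R$. For a sequence $\mathbf c=\{\mathbf c_l\}\in l_2$, split $R^+\mathbf c_l$ into halves $(c'_{l,\nu})_{\nu\in\mathcal N}$ and $(c''_{l,\nu})_{\nu\in\mathcal N}$. Define a bounded operator $\mathcal S\colon l_2\to L_2^N$ by
$$
(\mathcal S\mathbf c)_\nu(t)=\sum_{l\ge1}\bigl(\gamma_\nu^{-1}c'_{l,\nu}e^{-2\pi ilt}+\overline{\gamma_\nu}^{\,-1}c''_{l,\nu}e^{2\pi ilt}\bigr).
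$$

\begin{lem}\label{lem:lin}
For all sufficiently small $\theta>0$, the operator $\mathcal T=\mathcal S\mathbf F$ extends to a bounded operator $\X_\theta\to L_{2,\theta}^N$, and
\begin{equation}\label{semi}
\|w\|_\theta\le C\|\mathcal Tw\|_{L_{2,\theta}}+\|\mathcal Kw\|,
\end{equation}
where $\mathcal K$ is a compact operator from $\X_\theta$ to a Hilbert space.
\end{lem}

\begin{proof}
The terms $re^{i\xi x}$ of \eqref{F} reproduce the Fourier series of $u=\{u_\nu\}$ without its constant term. The other terms give geometric series. Thus
\begin{equation}\label{T}
\mathcal Tw(t)=u(t)-\int_0^1u(x)\,dx+\sum_{j,\pm}R_j^\pm\int_0^1\frac{U(x)\,dx}{e^{2\pi(z_jx\pm it)}-1}
\end{equation}
with constant matrices $R_j^\pm$. This is immediate for $u$ vanishing near the endpoints, and follows for $u\in L_2$ by continuity. On the unit square,
$$
\frac{2\pi}{e^{2\pi(z_jx\pm it)}-1}=\frac1{z_jx\pm it}+\frac1{z_jx\mp i(1-t)}+O(1).
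$$

By \eqref{U}, the map $u\mapsto U|_{(0,1/2)}$ is an isomorphism of $L_{2,\theta}^N$ onto $L_2((0,\frac12),t^{2\theta}dt)^{2N}$. It transforms the right-hand side of \eqref{T} into
$$
U(t)+\int_0^{1/2}h(t,x)U(x)\,dx
$$
plus an integral operator with a bounded kernel. Here $h(t,x)$ is a linear combination of the functions $(z_jx\pm it)^{-1}$ with constant matrix coefficients. Operators with bounded kernels are Hilbert--Schmidt in the weighted space, since $\theta<1/2$.

Extend $U$ by zero to $(0,\infty)$. The kernel $h$ is homogeneous of degree $-1$. So the Mellin transform turns the last displayed operator, acting in $L_2((0,\infty),t^{2\theta}dt)$, into multiplication by
\begin{equation}\label{sigma}
\sigma(s)=I+\int_0^\infty h(1,x)x^{-s}dx,\qquad\mathrm{Re}\,s=\tfrac12+\theta .
\end{equation}
The function $\sigma$ is holomorphic for $0<\mathrm{Re}\,s<1$. By the Riemann--Lebesgue lemma, it tends to $I$ as $|\mathrm{Im}\,s|\to\infty$, uniformly for $1/2\le\mathrm{Re}\,s\le3/4$. Hence $\det\sigma$ has finitely many zeros in this closed strip. For all small $\theta>0$, both $\sigma$ and $\sigma^{-1}$ are therefore bounded on the line $\mathrm{Re}\,s=\frac12+\theta$, and the operator on the half-line is invertible.

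Its part acting from $(0,\frac12)$ to $(\frac12,\infty)$ is Hilbert--Schmidt, because $|h(t,x)|\le C/t$. This proves \eqref{semi} with $\|u\|_{L_{2,\theta}}$ on the left. The lower derivatives of $w_\nu$ depend compactly on $w$, so \eqref{semi} follows.
\end{proof}

\section{Uniform stability}\label{sec:stab}

We first show that products of solutions of two different equations are complete. The matrix $\mathcal P$ in the proof is a linearized form of the matrix of spectral mappings \cite{Leib,Yur02}.

\begin{lem}\label{lem:compl}
Let $\tau,\tilde\tau,v\in\mathbf W^1$, and suppose that
$\int_0^1\tilde{\mathcal C}(t,\la)^{-1}\mathcal W[v](t)\,\mathcal C(t,\la)\,dt=0$
for all $\la$. Then $v=0$.
\end{lem}

\begin{proof}
The matrix
$$
\mathcal P(x,\la)=\tilde{\mathcal C}(x,\la)\int_0^x\tilde{\mathcal C}^{-1}\mathcal W[v]\,\mathcal C\,dt\ \mathcal C(x,\la)^{-1}
$$
is entire in $\la$. By Lemma~\ref{lem:birk}, it equals $DV\tilde G(x)J(x)G(x)^{-1}(DV)^{-1}$, where
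$$
J_{\om'\om}(x)=\int_0^xe^{\rho(\om'-\om)(x-t)}g_{\om'\om}(t,\rho)\,dt,\qquad\|g_{\om'\om}\|_{L_1}=O(1/\rho).
$$
The hypothesis means that $J(1)=0$. So in each entry we may replace $\int_0^x$ by $-\int_x^1$. One of these two choices makes the exponential bounded. Hence $J=O(1/\rho)$ as $\rho\to\infty$ in all directions.

It follows that $\mathcal P_{0j}=O(\rho^{-j-1})$, and the top row of $\mathcal P$ vanishes by Liouville's theorem. The equation
$$
\mathcal P'=\tilde{\mathcal A}\mathcal P-\mathcal P\mathcal A+\mathcal W[v]
$$
gives $\mathcal P_{i+1}=\mathcal P_i'+\mathcal P_i\mathcal A$ for the rows with $i<n-1$. Thus $\mathcal P=0$ and $\mathcal W[v]=0$, which implies $v=0$.
\end{proof}

For $w=\tilde\tau-\tau$, we will use the identity
\begin{equation}\label{duh}
\tilde{\mathcal C}(1,\la)-\mathcal C(1,\la)=\tilde{\mathcal C}(1,\la)\int_0^1\tilde{\mathcal C}^{-1}\mathcal W[w]\,\mathcal C\,dt.
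\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
The norm $\|\cdot\|_\theta$ decreases as $\theta$ grows. So we may assume that $\theta$ is as in Lemma~\ref{lem:lin}.

\smallskip
\textit{Step 1. Estimate up to a compact term.} We claim that
\begin{equation}\label{apr}
\|w\|_\theta\le C(Q)Z+\|\mathcal K_Qw\|,\qquad w=\tilde\tau-\tau,\quad\tau,\tilde\tau\in B_Q,
\end{equation}
with a compact operator $\mathcal K_Q$. For $Z>1$ this is trivial. Let $Z\le1$, and put $\xi=2\pi l$ in \eqref{exp}. The left-hand side tends to zero by Lemma~\ref{lem:samp}, and so do the last two terms on the right. Hence the polynomial $l\mapsto P(2\pi l;\tilde\tau)-P(2\pi l;\tau)$ vanishes. For $l_1\ge l_0$, we obtain
$$
\Bigl(\sum_{l\ge l_1}|\mathbf F_lw|^2\Bigr)^{1/2}\le C(Q)\bigl(Z+l_1^{-1/2}\|w\|_\theta\bigr).
$$
Insert this into \eqref{semi}. For large $l_1$, the last term is absorbed by the left-hand side. The finitely many functionals $\mathbf F_l$ with $l<l_1$ are included in $\mathcal K_Q$. This proves \eqref{apr}.

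\smallskip
\textit{Step 2. Passage to the limit.} Suppose that the theorem is false. Then for every $K$ there are $\tau_K,\tilde\tau_K\in B_Q$ with
$$
Z+Z_K<\epsilon_K/K,\qquad\epsilon_K:=\|\tilde\tau_K-\tau_K\|_\theta\le C(Q).
$$
Along a subsequence, $\tau_K\to\tau$ and $\tilde\tau_K\to\tilde\tau$ weakly in $\mathbf W$, and $(\tilde\tau_K-\tau_K)/\epsilon_K\to v$ weakly in $\X_\theta$. By \eqref{apr}, $\|\mathcal K_Qv\|\ge1$, so $v\ne0$.

By the Arzel\`a--Ascoli theorem, the fundamental matrices converge uniformly in $x$ and locally uniformly in $\la$. Hence \eqref{duh} gives
$$
\frac{\tilde{\mathcal C}_K(1,\la)-\mathcal C_K(1,\la)}{\epsilon_K}\to
\mathcal H(\la):=\tilde{\mathcal C}(1,\la)\int_0^1\tilde{\mathcal C}^{-1}\mathcal W[v]\,\mathcal C\,dt
$$
locally uniformly. It suffices to show that $\mathcal H=0$, since this contradicts Lemma~\ref{lem:compl}.

\smallskip
\textit{Step 3. The limit vanishes.} Fix one of the problems \eqref{aux}. Let $\Delta_K,\tilde\Delta_K,\Delta,\tilde\Delta$ be the corresponding entries of the fundamental matrices at $x=1$. Take a circle centered at the origin that contains no zeros of $\Delta\tilde\Delta$. Let $\varphi_K,\tilde\varphi_K$ be the monic polynomials formed from the zeros of $\Delta_K,\tilde\Delta_K$ inside it.

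For large $K$, these zeros are among the first $K$ eigenvalues and stay away from the circle. Since $Z_K=o(\epsilon_K)$, the polynomials have equal degrees, and $\tilde\varphi_K-\varphi_K=o(\epsilon_K)$. On the circle we therefore have
$$
\frac{\tilde\Delta_K-\Delta_K}{\epsilon_K\varphi_K}=\frac1{\epsilon_K}\Bigl(\frac{\tilde\Delta_K}{\tilde\varphi_K}-\frac{\Delta_K}{\varphi_K}\Bigr)+o(1).
$$
The first term on the right is holomorphic in the disk. Thus $\mathcal H_{ba}/\Delta$ has no poles there. The radius can be arbitrarily large, so this quotient is an entire function. Its order is at most $1/n<1/2$.

On the half-line $\mathrm{Im}\,\xi=1$ with large $\mathrm{Re}\,\xi$, formulas \eqref{d} and \eqref{exp} give $|\tilde\Delta_K/\Delta_K-1|\le C\epsilon_K/|\xi|$. Hence $\mathcal H_{ba}/\Delta$ tends to zero along a curve going to infinity. By Wiman's theorem \cite[Section~3.1]{Boas}, the minimum modulus of a nonconstant entire function of order less than $1/2$ is unbounded. Therefore $\mathcal H_{ba}=0$.
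\end{proof}

\section{Necessity of the rank condition}\label{sec:nec}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
All the vectors below lie in the unit ball of $\tau^0+\X$ centered at $\tau^*$. The constant $C$ refers to this ball.

\smallskip
\textit{Step 1. Finitely many constraints.} Fix a large $l_1$. For every problem in $\mathfrak F$ and in \eqref{aux}, Lemma~\ref{lem:zeros} provides a fixed circle in the $\la$-plane that separates the eigenvalues with $l>l_1$ from the others. We take $l_1$ so large that at least $K$ eigenvalues lie inside. Form the monic polynomials with the interior eigenvalues as zeros. Their coefficients, together with the coefficients of $P(\xi;\tau)$ for the problems in $\mathfrak F$, define a continuous map $\tau\mapsto\Theta(\tau)\in\mathbb R^J$.

Suppose that $\Theta(\tau)=\Theta(\tilde\tau)$. Then $Z_K=0$. For a problem in $\mathfrak F$ and $l>l_1$, we have $f(\xi_l;\tau)=0$. Moreover, \eqref{d} implies
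$$
|\la_l-\tilde\la_l|\le Cl^{n-1}|\xi_l-\tilde\xi_l|\le C|f(\xi_l;\tilde\tau)|.
$$
Apply \eqref{exp} at $\xi=\xi_l$. The derivative of $\mathcal Fw$ in the strip is $O(|w|_1)$, so $\xi_l$ may be replaced by $2\pi l+\gamma$ in this term. We get
\begin{equation}\label{Zup}
Z\le C\sum_{\mathfrak F}\Bigl(\sum_{l>l_1}|\mathcal F(\tilde\tau-\tau)(2\pi l+\gamma)|^2\Bigr)^{1/2}+Cl_1^{-1/2}|\tilde\tau-\tau|_1 .
\end{equation}
Choose $l_1$ so that $Cl_1^{-1/2}\le\epsilon/2$. This fixes $J$.

\smallskip
\textit{Step 2. Oscillating perturbations.} Let $(\mathbf v,\mathbf v')$ be a nonzero vector in the kernel of $R$, with $\mathbf v,\mathbf v'\in\mathbb C^N$. Since $\mathbf a(k)$ is real and $|\eps|=1$, the vector $(\overline{\mathbf v'},\overline{\mathbf v})$ also lies in the kernel. Fix a space $E\subset C_0^\infty(0,\frac12)$ of real functions with $\dim E=J+1$. For $\chi\in E$ and $T\in2\pi\mathbb N$, put
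$$
u_\nu(x)=2\,\mathrm{Re}\Bigl(\gamma_\nu^{-1}v_\nu\chi(x)e^{-iTx}+\overline{\gamma_\nu}^{\,-1}v_\nu'\chi(1-x)e^{iTx}\Bigr).
$$
Let $w[\chi]\in\X$ be the vector of $\nu$-fold primitives of $u_\nu$ with zero initial data. It is real and depends linearly on $\chi$. By \eqref{U},
$$
U(x)=e^{-iTx}\Bigl(\chi(x)(\mathbf v,\mathbf v')+\chi(1-x)(\overline{\mathbf v'},\overline{\mathbf v})\Bigr)^T+e^{iTx}U_+(x),
$$
where $U_+\in C_0^\infty(0,1)$ does not depend on $T$.

Every row $r$ annihilates the first term. Integration by parts in \eqref{F} now shows that, for real $\xi>0$,
$$
|\mathcal Fw[\chi](\xi)|\le C_E\bigl((T+\xi)^{-1}+T^{-1}e^{-c_E\xi}\bigr)
$$
on the unit sphere of $E$. On the same sphere, $|w[\chi]|_1\ge c_E>0$ for large $T$. So we can fix $T$ such that the first term of \eqref{Zup} is at most $\frac\epsilon2|\tilde\tau-\tau|_1$ whenever $\tilde\tau-\tau$ is a multiple of some $w[\chi]$.

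\smallskip
\textit{Step 3. Choice of the pair.} For small $\delta>0$, the map $\chi\mapsto\Theta(\tau^*+\delta w[\chi])$ sends the $J$-dimensional unit sphere of $E$ continuously into $\mathbb R^J$. By the Borsuk--Ulam theorem, it takes equal values at some pair of antipodal points. The corresponding vectors $\tau^*\pm\delta w[\chi]$ have the required properties.
\end{proof}

\section{Generic uniqueness}\label{sec:gen}

Call a subset of $\mathbb C^d$ \textit{thin} if it is contained in countably many complex submanifolds of positive codimension. A thin set meets $\mathbb R^d$ in a set of measure zero. We use two standard consequences of the rank theorem for holomorphic maps (see \cite{Chirka}). The image in $\mathbb C^d$ of an analytic set of dimension less than $d$ is thin. The set of critical values of a holomorphic map from a finite-dimensional manifold to $\mathbb C^d$ is thin. All manifolds here are second countable.

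\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Fix $\theta$ as in Lemma~\ref{lem:lin}.

\smallskip
\textit{Step 1. A Fredholm map that depends only on the spectra.} For $\tau=\tau^0+w$ with $w\in\X_\theta$, let $\mathbf g_l(\tau)$ be the column of the values $f(2\pi l;\tau)-P(2\pi l;\tau)$ for the problems in $\mathfrak F$. Put
$$
\mathbf e_l(\tau)=\mathbf g_l(\tau)-\mathbf g_l(\tau^0)-\mathbf F_lw,\qquad
\Phi(\tau)=\mathcal Tw+\mathcal S\,\mathbf e(\tau)\in L_{2,\theta}^N .
$$
Each $\mathbf e_l$ is holomorphic in $\tau$, and $\mathbf e_l=O(1/l)$ on bounded sets by \eqref{exp}. Hence $\mathbf e$ is a holomorphic map into $l_2$ with compact differential. By \eqref{semi}, $d\Phi(\tau^0)$ has closed range and finite-dimensional kernel.

The Fourier coefficients of $\Phi(\tau)$ are fixed linear combinations of the entries of $\mathbf g_l(\tau)-\mathbf g_l(\tau^0)$. The function $f$ determines $P$, and the spectrum determines $f$. So $\Phi(\tau)$ depends only on the spectra.

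Adjoin to $\Phi$ finitely many values of the characteristic functions, chosen so that these functions all have zero differential at $\tau^0$ on $\ker d\Phi(\tau^0)$. Let $\kappa$ be the dimension of this new kernel, and let $\Pi$ be the orthogonal projection onto it. Under the last hypothesis of the theorem, $\kappa=0$.

Choose a bounded operator $L$ with values in $\ker\Pi$ such that $L\,d\Phi(\tau^0)=I-\Pi$, and put $\Psi=L\Phi$. Then $d\Psi(\tau)$ differs from $I-\Pi$ by a compact operator. Thus $\Psi\colon\tau^0+\X_\theta\to\ker\Pi$ is a holomorphic Fredholm map of index $\kappa$, constant on isospectral sets. By the analytic Fredholm theorem, $d\Psi$ is surjective on every line through $\tau^0$, except at isolated points. Hence it is surjective on an open dense set $\mathcal O\subset\tau^0+\mathbf Y$.

\smallskip
\textit{Step 2. Generic values are regular.} We follow Smale's argument \cite{Smale}. Take $\tau^1\in\mathcal O$ and $\tilde\tau^1\in\tau^0+\X_\theta$. The range of $d\Psi(\tilde\tau^1)$ has finite codimension, and $d\Psi(\tau^1)(\mathbf Y+i\mathbf Y)$ is dense. So there are $y_1,\dots,y_d\in\mathbf Y$ such that
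$$
(z,\tilde\tau)\mapsto\Psi(\tilde\tau)-\Psi(\tau+z_1y_1+\dots+z_dy_d)
$$
is a submersion for small $z\in\mathbb C^d$, for $\tau$ near $\tau^1$, and for $\tilde\tau$ near $\tilde\tau^1$.

Its zero set is a finite-dimensional complex manifold. A point $(z,\tilde\tau)$ of this manifold is critical for the projection to $z$ exactly when $d\Psi(\tilde\tau)$ is not surjective. The corresponding values of $z$ form a thin set.

Fredholm maps are locally proper, so $\Psi$ is proper on a small closed neighborhood $\mathcal V$ of $\tilde\tau^1$. Consider the vectors $\tau\in\mathcal O$ near $\tau^1$ for which $\Psi(\tau)$ is the image of a critical point in $\mathcal V$. They form a closed set, and by the previous paragraph this set has empty interior. Countably many such pairs of neighborhoods cover $\mathcal O\times(\tau^0+\X_\theta)$. Therefore $\Psi(\tau)$ is a regular value for all $\tau$ in a residual subset of $\tau^0+\mathbf Y$. For such $\tau$, all vectors with the same spectra lie in the $\kappa$-dimensional complex manifold $\mathcal Z=\Psi^{-1}(\Psi(\tau))$.

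\smallskip
\textit{Step 3. The supplementary eigenvalues.} Fix such a $\tau$, and allow $\alpha,\beta$ to be complex. The set
$$
\Gamma=\{(\alpha,\beta,\la)\colon\alpha\ne0,\ \beta^T\mathcal C(1,\la)\alpha=0\}
$$
is a vector bundle over $(\mathbb C^n\setminus\{0\})\times\mathbb C$. So it is a connected manifold of dimension $2n$.

Suppose that $\beta^T\tilde{\mathcal C}(1,\la)\alpha$ vanishes identically on $\Gamma$. Then $\tilde{\mathcal C}(1,\la)$ is a scalar multiple of $\mathcal C(1,\la)$. Both determinants equal $1$, so the factor is constant, and it equals $1$ by \eqref{d}. Then \eqref{duh} and Lemma~\ref{lem:compl} give $\tilde\tau=\tau$.

Consequently, for each $\tilde\tau\in\mathcal Z\setminus\{\tau\}$, the zeros of this function on $\Gamma$ form a set of dimension at most $2n-1$. Consider the analytic set of all tuples consisting of $\tilde\tau\in\mathcal Z\setminus\{\tau\}$ and $\kappa+1$ such zeros. Its dimension is at most
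$$
\kappa+(\kappa+1)(2n-1)=2n(\kappa+1)-1.
$$
So its projection to the $\kappa+1$ pairs $(\alpha,\beta)$ is thin. Outside this projection, no $\tilde\tau\in\mathcal Z\setminus\{\tau\}$ shares an eigenvalue with $\tau$ in each of the $\kappa+1$ problems.
\end{proof}

\section{Particular families}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Definition~\ref{def:R} gives $\eps=1$ for $\mathcal L_k$ and $\eps=e^{-2\pi i/n}$ for $\mathcal M_k$. Hence the rank of a family of such pairs is twice the rank of the corresponding rows $\mathbf a(k)$. The entry $a_\nu(k)$ is a polynomial of degree $\nu\le n-2$ in $c_k$, and the $n-1$ numbers $c_k$ are distinct. So some $N$ of the rows $\mathbf a(k)$ are independent. Fewer than $2N$ rows cannot have rank $2N$. This proves the first assertion.

For Yurko's pair, $k=n-1$, so $c_k\ne0$, and $\eps$ takes the values $1$ and $e^{2\pi i/n}$. The rank is $2$.

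Finally, rows with the same $k$ span a space of dimension at most $2$. Self-adjoint separated problems have $k=n/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borg}]
Take $\mathcal N=\{0\}$ and $\tau^0=0$. The problems \eqref{DN} have $\eps=1$ and $\eps=-1$, so the rank is $2$. For $q=0$, their eigenvalues are simple, and their eigenfunctions together are $\sin(\pi jx/2)$, $j\ge1$.

If both characteristic functions have zero derivative in a direction $w\in L_1$, then so do all the eigenvalues. This means that
$$
\int_0^1w(x)(1-\cos\pi jx)\,dx=0,\qquad j\ge1.
$$
Letting $j\to\infty$ gives $\int_0^1w\,dx=0$, and then $w=0$. Thus Theorem~\ref{thm:gen} applies with $\kappa=0$.
\end{proof}

\textbf{Case $n=3$.} Let both coefficients be unknown. The rows $\mathbf a(1),\mathbf a(2)=(1,\pm1/\sqrt3)$ are independent. So \eqref{est} holds if and only if $\mathfrak F$ contains two problems with different $\eps$ for $k=1$, and two such problems for $k=2$.

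\smallskip
\textbf{Case $n=4$.} Consider $y^{(4)}+(\tau_2y')'+\tau_0y=\la y$ with unknown $\tau_0,\tau_2$. Then $\mathbf a(2)=(1,1)$ and $\mathbf a(1)=\mathbf a(3)=(1,2)$. So \eqref{est} holds if and only if $\mathfrak F$ contains two problems with different $\eps$ for $k=2$, and two such problems with $k\in\{1,3\}$. Barcilon's three spectra \cite{Bar} all have $k=2$. By Theorem~\ref{thm:nec}, they are not Lipschitz stable even for real coefficients, and adding self-adjoint separated problems does not change this.

\appendix
\section{Birkhoff asymptotics}\label{app}

The following lemma is classical \cite[\S4]{Nai}. We include the proof because we need the smoothness of the coefficients and uniformity on balls.

Let $\la=\pm\rho^n$, and let $\om$ run over the roots of $\om^n=\pm1$, with the same sign. Put $\Omega=\diag(\om)$, $V=[\om^j]_{j,\om}$ and $D=\diag(\rho^j)$, where $j=\overline{0,n-1}$. A direct computation gives
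\begin{equation}\label{E}
(DV)^{-1}\mathcal W[w]DV=\sum_{s=0}^{n-2}\rho^{s+1-n}p_s[w]E_s,\qquad(E_s)_{\om'\om}=-\frac1n(\om')^{1-n}\om^s .
\end{equation}

\begin{lem}\label{lem:birk}
Let $|\tau|_1\le Q$. For every complex $\rho$ with $|\rho|\ge\rho_0(Q)$ there is a matrix function $G(x)=G(x,\rho)$ such that
\begin{gather}\nonumber
\mathcal C(x,\la)\mathcal C(t,\la)^{-1}=DV\,G(x)e^{\rho\Omega(x-t)}G(t)^{-1}(DV)^{-1},\\ \label{G}
G(x)^{\pm1}=I+\sum_{a=1}^{n-2}T_a^\pm(x)\rho^{-a}+O(\rho^{1-n}),
\end{gather}
uniformly in $x$ and $\tau$. The coefficients $T_a^\pm\in W_1^{n-a}[0,1]$ are continuous polynomial functions of $\tau$.
\end{lem}

\begin{proof}
By \eqref{E}, the substitution $Y=DVY_1$ leads to the system
$$
Y_1'=\Bigl(\rho\Omega+\sum_{b=1}^{n-1}\rho^{-b}A_b\Bigr)Y_1,\qquad A_b\in W_1^{n-1-b}.
$$
Put $T_0=I$ and solve successively
$$
[\Omega,T_{a+1}]=T_a'-\sum_{b=1}^aA_bT_{a-b},\qquad a=\overline{0,n-2}.
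$$
The diagonal part of this equation determines $\diag T_a$ by integration from $0$. The off-diagonal part determines the off-diagonal entries of $T_{a+1}$. Put $\diag T_{n-1}=0$. By induction, $T_a\in W_1^{n-a}$.

The substitution $Y_1=\bigl(\sum_{a<n}T_a\rho^{-a}\bigr)Y_2$ now gives $Y_2'=(\rho\Omega+M)Y_2$ with $\|M\|_{L_1}=O(\rho^{1-n})$. Seek a fundamental matrix in the form $(I+G_1(x))e^{\rho\Omega x}$. Its entries are found from the equations
$$
(G_1)_{\om'\om}(x)=\int_{x_0}^xe^{\rho(\om'-\om)(x-t)}\bigl(M(I+G_1)\bigr)_{\om'\om}(t)\,dt,
$$
where $x_0=0$ if $\mathrm{Re}\,\rho(\om'-\om)\le0$, and $x_0=1$ otherwise. The exponentials are bounded by $1$, so the contraction principle gives $G_1=O(\rho^{1-n})$. This proves the expansion of $G=\bigl(\sum_{a<n}T_a\rho^{-a}\bigr)(I+G_1)$. The expansion of $G^{-1}$ follows from the Neumann series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} Alberti, G.S.; Santacesaria, M. Infinite-dimensional inverse problems with finite measurements, arXiv:1906.10028.

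\bibitem{Bar} Barcilon, V. On the uniqueness of inverse eigenvalue problems, Geophys. J. Int. 38 (1974), no.~2, 287--298.

\bibitem{Boas} Boas, R.P. Entire Functions, Academic Press, New York (1954).

\bibitem{Bond26} Bondarenko, N.P. Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718.

\bibitem{Borg} Borg, G. Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946), 1--96.

\bibitem{But} Buterin, S. On the uniform stability of recovering sine-type functions with asymptotically separated zeros, arXiv:2110.00526.

\bibitem{Chirka} Chirka, E.M. Complex Analytic Sets, Kluwer, Dordrecht (1989).

\bibitem{Dud} Duduchava, R. Integral Equations with Fixed Singularities, Teubner, Leipzig (1979).

\bibitem{GWYB} Guan, A.-W.; Wu, D.-J.; Yang, C.-F.; Bondarenko, N.P. Borg-type theorem for a class of higher-order differential operators, arXiv:2505.15675.

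\bibitem{GYB} Guan, A.-W.; Yang, C.-F.; Bondarenko, N.P. Borg-type theorem for a class of fourth-order differential operators, arXiv:2412.07413.

\bibitem{Khach} Khachatryan, I.G. Reconstruction of a differential equation from the spectrum, Funct. Anal. Appl. 10 (1976), no.~1, 83--84.

\bibitem{Leib} Leibenzon, Z.L. The inverse problem of spectral analysis for higher-order ordinary differential operators, Trudy Moskov. Mat. Obshch. 15 (1966), 70--144.

\bibitem{Nai} Naimark, M.A. Linear Differential Operators, Part I, Ungar, New York (1967).

\bibitem{Pol} Polyakov, D.M. Uniqueness and two-sided local stability for partial inverse spectral problems of perturbed linear operators, arXiv:2612.17094.

\bibitem{Sakh} Sakhnovich, L.A. Transformation operator method for higher-order equations, Mat. Sb. 55(97) (1961), no.~3, 347--360.

\bibitem{SS} Savchuk, A.M.; Shkalikov, A.A. Inverse problems for Sturm--Liouville operators with potentials in Sobolev spaces: uniform stability, Funct. Anal. Appl. 44 (2010), no.~4, 270--285.

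\bibitem{Schu} Schueller, A. Uniqueness for near-constant data in fourth-order inverse eigenvalue problems, J. Math. Anal. Appl. 258 (2001), no.~2, 658--670.

\bibitem{Smale} Smale, S. An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965), 861--866.

\bibitem{Yur88} Yurko, V.A. Uniqueness of a reconstruction of binomial differential operators from two spectra, Math. Notes 43 (1988), no.~3, 205--210.

\bibitem{Yur00} Yurko, V.A. Inverse problems of spectral analysis for differential operators and their applications, J. Math. Sci. 98 (2000), no.~3, 319--426.

\bibitem{Yur02} Yurko, V.A. Method of Spectral Mappings in the Inverse Problem Theory, VSP, Utrecht (2002).

\end{thebibliography}

\end{document}
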